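# Exact strong-coupling accuracy of the variational mapping between repulsive two-dimensional Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well the ground states of one repulsive two-dimensional Fermi gas describe another in the strongly correlated limit. For a Coulomb or power-law reference gas and a broad class of targets, the variational mapping reproduces the leading term of the energy. It overestimates the next term by a factor that we express through the two phonon matrices. In particular, ground states of the 2D electron gas (2DEG) recover a fraction $1-\kappa g_d^{-1/2}+o(g_d^{-1/2})$ of the correlation energy of the 2D dipolar Fermi gas (2DDFG), with an exact formula for $\kappa>0$. The proof holds in the thermodynamic limit and assumes neither crystalline order nor a nodal structure. It uses the recently announced universal optimality of the triangular lattice. A key step is a two-body Schrödinger inequality for the exact pair distribution function, valid at every coupling. This inequality also proves that the energy of a quasi-2D dipolar gas depends quadratically on the layer width.

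---

Strongly repelling fermions in a plane avoid one another and eventually freeze into a Wigner crystal [1]. Quantum Monte Carlo (QMC) calculations have located this transition for electrons [2] and for dipoles [3]. Babadi, Skinner, Fogler and Demler [4] noticed that the correlations of these gases near freezing are almost the same. Building on Refs. [5], they used 2DEG ground states as trial states for the 2DDFG, and found that this *variational mapping* gives over 95% of the fixed-node correlation energy at strong coupling. Valenti *et al.* [6] have since applied the method to gate-screened electrons.

To our knowledge, the accuracy of the mapping has only been assessed by comparison with QMC. An exact treatment meets two obstacles. First, the familiar harmonic expansions [7] presuppose a crystal. Second, the dipolar potential is more singular than the Coulomb one, so rare close pairs that hardly affect the Coulomb energy could dominate the dipolar energy.

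The classical side of the first problem has recently changed. A preprint [8] proves the Cohn–Kumar conjecture that the triangular lattice minimizes every Gaussian pair energy. Uniqueness among periodic configurations followed [9], and rigidity estimates for classical Coulomb charges have been announced [10].

In this Letter, we find the exact error of the mapping at strong coupling. We first control close pairs by an inequality that holds at every coupling and is uniform in the system size. We then establish the strong-coupling form of the pair correlations and evaluate the variational bound. Finally, we treat dipolar layers of finite width. Proofs are given in the Supplemental Materials (SM).

## Reference and target gases

We set $\hbar=m=1$. The unit of length is the spacing of the triangular lattice $\Lambda$ with the density of the gas, so $n=2/\sqrt3$ and $k_F=\sqrt{4\pi n}$. We place $N=L^2$ single-component fermions on the torus $\mathbb R^2/L\Lambda$, with $L$ large. The Hamiltonian is $H=T+\xi U_V$, where $T$ is the kinetic energy and $U_V$ is the pair energy, including periodic images. All interactions have the form

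$$V(r)=\int_0^\infty w(t)\,G_t(r)\,dt,\qquad G_t(r)=e^{-tr^2},\tag{1}$$

with $w$ continuous and positive (Table 1).

| Interaction | $w(t)$ |
|---|---|
| $r^{-s}$ | $t^{s/2-1}/\Gamma(s/2)$ |
| Yukawa, $e^{-qr}/r$ | $e^{-q^2/4t}/\sqrt{\pi t}$ |
| Coulomb, one gate at distance $d$ | $(1-e^{-4d^2t})/\sqrt{\pi t}$ |
| Coulomb, two gates [6] | $\sum_{j\in\mathbb Z}(-1)^je^{-4j^2d^2t}/\sqrt{\pi t}$ |
| Quasi-2D dipolar, width $a_z$ | $2\sqrt{t/\pi}\,(1+2a_z^2t)^{-3/2}$ |

*Table 1: Examples of Eq. (1). Screening lengths and widths are held fixed as the coupling grows.*

The *reference* gas A has coupling $\xi$ and $V_A=r^{-s}$, with either $s=1$ (and a neutralizing background) or $s>2$. The *target* gas B has coupling $\lambda$ and satisfies

$$\int_0^1 w_B(t)\,\frac{dt}{t}<\infty,\qquad V_B(r)\le Cr^{-p}\quad(r\le1).\tag{2}$$

Here $2<p<4$ if $s=1$, and $p>2$ is arbitrary if $s>2$. The first condition says that the tail is integrable. Together they are the convergence conditions identified in Ref. [4].

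For a state with pair distribution function $g$, write

$$\langle\!\langle F\rangle\!\rangle=\langle U_F\rangle/N=\frac n2\int g(\mathbf r)F(r)\,d^2r .$$

Let $\varepsilon_K(\xi)$ be the kinetic energy per particle in a ground state of A. The mapping bounds the energy per particle $\varepsilon_B$ of the target from above by

$$\varepsilon_{\rm VM}(\lambda)=\inf_{\xi>0}\big[\varepsilon_K(\xi)+\lambda\langle\!\langle V_B\rangle\!\rangle_\xi\big].\tag{3}$$

Positive constants $c,C$ never depend on $L$. In asymptotic statements, $L\to\infty$ is taken first. These statements hold for every choice of ground states and every limit point.

## The correlation hole at arbitrary coupling

The amplitude $\sqrt g$ is known to follow the two-body Schrödinger equation as $r\to0$ [11]. We show that it obeys a Schrödinger *inequality* at finite distances.

*For each reference gas there is a constant $\mu$, independent of $\xi$ and $L$, such that every ground state satisfies*

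$$\big\langle\!\big\langle\,[r^{-2}+\xi V(r)-\mu(1+\xi)]\,f^2\,\big\rangle\!\big\rangle\le\langle\!\langle f'^2\rangle\!\rangle\tag{4}$$

*for all Lipschitz $f(r)$ vanishing for $r\ge1/2$. The same holds for the quasi-2D dipolar potential, with $\mu$ independent of $a_z$.*

Inequalities of this type are known for atomic densities [12]. The difficulty in jellium is that a pair feels the unbounded, fluctuating potential of all the other charges. We remove the pair and reinsert its members at random positions, chosen so that this potential cancels exactly (SM 1). This is a quantum counterpart of the potential-theoretic separation argument for classical charges [13].

A consequence of Eq. (4) is that, for $p$ as in Eq. (2), some $r_0>0$ and all $\xi\ge1$,

$$\langle\!\langle r^{-p}\,\mathbb 1_{r<r_0}\rangle\!\rangle\le C\xi^{-1}\langle\!\langle \mathbb 1_{r<1/2}\rangle\!\rangle.\tag{5}$$

This proves the masking of the potential core by the correlation hole, which was proposed in Ref. [4]. It applies in the liquid as well as in the crystal.

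## Universality at strong coupling

For a configuration $X$, let $\Delta_F(X)=U_F(X)-U_F(\Lambda)$ be its excess energy over the lattice, and let $M_F=U_F(\Lambda)/N$. The one external result that we need beyond standard tools is universal optimality [8], in the periodic form stated in Ref. [9]:

$$\Delta_{G_t}(X)\ge0\quad\text{for all }t>0,\text{ all }L\text{ and all }N\text{-point configurations }X.\tag{6}$$

Its proof is computer-assisted and, according to Ref. [10], has not yet been independently verified. Eqs. (4), (5) and (13) do not depend on it.

Define

$$D_F(\mathbf k)=\sum_{\mathbf v\in\Lambda\setminus0}(1-\cos\mathbf k\cdot\mathbf v)\,\nabla\nabla F(\mathbf v),\qquad \Omega_V=D_V^{1/2},\qquad I_V=\int_{\mathbf k}{\rm tr}\,\Omega_V ,$$

where $\int_{\mathbf k}$ is the average over the Brillouin zone. For any reference or target potential $V$ and any radial Schwartz function $W$, the exact ground states satisfy

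$$\begin{aligned}
\varepsilon&=\xi M_V+\tfrac12\sqrt\xi\,[I_V+o(1)],\\
\varepsilon_K&=\tfrac14\sqrt\xi\,[I_V+o(1)],\\
\langle\!\langle W\rangle\!\rangle&=M_W+\frac1{4\sqrt\xi}\Big[\int_{\mathbf k}{\rm tr}\,\Omega_V^{-1}D_W+o(1)\Big].
\end{aligned}\tag{7}$$

These are the formulas that harmonic theory predicts [6,7], and we claim no novelty for them. We derive them in SM 2 and 3 because we need them without assuming a crystal. The leading pair correlations are the same for all $V$.

The main peak of the structure factor $S(k)$ is universal in a similar sense. Consider the ring $\big||\mathbf k|-G\big|\le C\xi^{-1/4}$, where $G=4\pi/\sqrt3\approx1.905\,k_F$. For large $\xi$, the average of $S$ over this ring obeys

$$\overline S\ge c\,\xi^{1/4}.\tag{8}$$

Every gas in the class therefore exceeds any fixed Hansen–Verlet threshold at finite coupling. For comparison, the peak positions at freezing collected in Ref. [4] lie between $1.86\,k_F$ and $1.93\,k_F$.

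## The error of the variational mapping

Our main result is the following.

*For every reference A and every target B satisfying Eq. (2), as $\lambda\to\infty$,*

$$\varepsilon_{\rm VM}-\varepsilon_B=\tfrac12(\mathcal R-1)\,I_B\sqrt\lambda+o(\sqrt\lambda),\tag{9}$$

*where*

$$\mathcal R=\frac{\sqrt{I_AJ}}{I_B},\qquad J=\int_{\mathbf k}{\rm tr}\,\Omega_A^{-1}\Omega_B^2.\tag{10}$$

*The optimal couplings are related by $\xi/\lambda\to J/I_A$.*

The mapping thus gives the term of order $\lambda$ exactly and multiplies the zero-point energy by $\mathcal R$. To prove this, SM 4 uses Eq. (5) to extend the last line of Eq. (7) to the singular, slowly decaying potential $V_B$. The bracket in Eq. (3) becomes

$$\lambda M_B+\tfrac14\sqrt\xi\,[I_A+o(1)]+\frac{\lambda}{4\sqrt\xi}\,[J+o(1)],\tag{11}$$

where the $o(1)$ terms vanish as $\xi\to\infty$ and do not depend on $\lambda$. Bounded $\xi$ cannot compete (SM 4). Minimizing Eq. (11) and subtracting the first line of Eq. (7) for B gives Eq. (9).

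The Cauchy–Schwarz inequality, applied to $\Omega_A^{1/2}$ and $\Omega_A^{-1/2}\Omega_B$, shows that $\mathcal R\ge1$, with equality only if $D_B$ is a constant multiple of $D_A$. Comparing Fourier coefficients, equality requires $\nabla\nabla V_B\propto\nabla\nabla V_A$ on $\Lambda\setminus0$. This fails for any two distinct power laws, so for them the error is exactly of order $\sqrt\lambda$.

## From electrons to dipoles

Take $V_A=1/r$, $V_B=1/r^3$ and $g_d=\lambda k_F$. Write $\zeta_\Lambda(s)=\sum_{\mathbf v\ne0}|\mathbf v|^{-s}$. The Hartree–Fock energy is $\varepsilon_{\rm HF}=\pi n[1+128g_d/(45\pi)]$ [3,4], while $\lambda M_B=\lambda\zeta_\Lambda(3)/2\approx0.399\,\pi n g_d$. Eq. (9) gives the recovered fraction of the correlation energy:

$$\frac{\varepsilon_{\rm HF}-\varepsilon_{\rm VM}}{\varepsilon_{\rm HF}-\varepsilon_B}=1-\frac{\kappa}{\sqrt{g_d}}+o(g_d^{-1/2}),\qquad
\kappa=\frac{(\mathcal R-1)\,I_B\sqrt{k_F}}{\frac{256}{45}nk_F-\zeta_\Lambda(3)}>0 .\tag{12}$$

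The fraction observed in Ref. [4] to exceed 95% therefore tends to 100%, at exactly the rate $g_d^{-1/2}$. The comparison here is with the true ground-state energy, with no fixed-node approximation.

There is also a reason to expect $\mathcal R-1$ to be small. For two power laws, Parseval's identity gives

$$\int_{\mathbf k}{\rm tr}\,D_sD_{s'}=\tfrac12s^2s'^2\,\zeta_\Lambda(s+2)\zeta_\Lambda(s'+2)+ss'[(s+1)(s'+1)+1]\,\zeta_\Lambda(s+s'+4).$$

The standard values of $\zeta_\Lambda$ at $3,5,6,8,10$ are $11.034$, $6.762$, $6.376$, $6.104$ and $6.031$. The normalized overlap of the Coulomb and dipolar dynamical matrices is then $0.987$, close to the case of equality. This is an indication only, not a bound on $\mathcal R$.

## Dipolar layers of finite width

Let $\varepsilon(a_z)$ be the exact energy per particle of the single-band quasi-2D dipolar gas. Hartree–Fock theory gives a shift linear in $a_z$. Ref. [4] inferred a quadratic shift from variational energies at $5<g_d<30$. Eq. (4) decides the question at all couplings.

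*For every $g_d>0$ there are constants $c,C>0$ such that, for all small $a_z$ and uniformly in $L$,*

$$c\,a_z^2\le\varepsilon(0)-\varepsilon(a_z)\le C\,a_z^2.\tag{13}$$

The linear term is absent however weak the interaction is.

Some questions remain open. We have no explicit bound on the remainder in Eq. (12), so it does not replace QMC at $g_d\approx25$. We also neither prove long-range crystalline order nor derive the empirical freezing value $S(k_{\max})\approx1.54$.

## Supplemental Materials

### 1. The pair inequality and its consequences

Let $v$ be the periodic pair potential, with zero mean in the Coulomb case. Let $H_M=T+\xi\sum_{i<j}v(x_i-x_j)$ act on $M$ particles, and let $E$ be the fermionic ground-state energy of $H_N$. Self-image constants play no role here.

**Inserting a fermion.** Let $\psi(Y)$ be antisymmetric in $M<N$ coordinates $Y=(y_j)$. For a point $y$, put $d(y)=\min\{1,{\rm dist}(y,Y)\}$ and

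$$u_y(x;Y)=d(y)^{-1}\,u\big((x-y)/d(y)\big),$$

where $u$ is real, smooth, radial, normalized and supported in $|x|<1/2$. Let $a_y(Y)$ be a real symmetric Lipschitz amplitude with $\int a_y^2\,dy=1$ and $a_y/d(y)$ bounded.

On the support of $a_yu_y\psi$, the particle $x$ is the one nearest to $y$. The $M+1$ terms of its antisymmetrization therefore have disjoint supports, and antisymmetrizing does not change the energy. Integration over $y$ gives a mixed state of $M+1$ fermions. Since $\iint(a_yu_y)^2\,dx\,dy=1$ for every $Y$, the old particles keep their distribution and the kinetic cross terms vanish. As $|\nabla_Yd|\le1$, the added kinetic energy is at most the expectation of

$$C\int\big(|\nabla_Ya_y|^2+a_y^2/d(y)^2\big)\,dy .$$

We claim that, for any prescribed point $x_0$, a particle can be inserted at a total cost not exceeding the expectation of

$$\xi\sum_jv(x_0-y_j)+C(1+\xi).\tag{14}$$

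Suppose first that $0\le V\le r^{-s}$ with $s>2$. Take $a_y\propto(\min\{d(y),\frac14\}-\frac18)_+$ on the whole torus. The set where $d<\frac14$ fills a fraction at most $n\pi/16<\frac14$, so $a_y^2\le C/N$. The new particle stays at least $1/16$ from all others. The cost is at most $C(1+\xi)$, which implies Eq. (14) because $v\ge0$.

For the Coulomb gas, we first insert near a point $z$. Let $\chi$ be a Lipschitz cutoff, equal to 1 within radius 2 and to 0 beyond radius 3. Set

$$\nu=1+\sum_j\chi(y_j-z)^2,\qquad\delta=\frac1{2\sqrt\nu},\qquad b(h)=\frac{\min\{d(z+h),\,d(z-h),\,\delta\}}{\delta}\quad(|h|\le1),$$

and take $a_{z+h}=b(h)/\|b\|_2$. We have $b=1$ outside a set of area at most $2\nu\pi\delta^2=\pi/2$. Hence $a\le1$ and $a/d\le1/\delta$. Since $|\nabla_Y\nu|^2\le C\nu$, also $|\nabla_Ya|\le C/\delta$. The kinetic cost is at most $C\nu$.

The inserted charge cloud lies within distance $3/2$ of $z$. Its dipole moment about $z$ vanishes, because $b$ is even and $u$ is radial. Its potential is bounded everywhere, because $a\le1$ and the potential of $u_y^2$ is at most $C/|x-y|$. By Taylor's theorem, its potential at distance $r$ from $z$ is at most $1/r+C(1+r)^{-3}$. The difference between this potential and $1/r$ is integrable with zero integral, so it can be periodized term by term. The cost is therefore at most

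$$\xi\sum_jv(z-y_j)+C+C(1+\xi){\sum_j}'(1+|z-y_j|)^{-3},$$

where the prime includes periodic images.

We now average $z-x_0$ with the Poisson kernel $P_\rho(r)=\rho/[2\pi(r^2+\rho^2)^{3/2}]$, where $\rho\ge1$. Its Fourier transform is $e^{-\rho k}$, so

$$V_\rho\equiv\frac1r-P_\rho*\frac1r=\frac1r-\frac1{\sqrt{r^2+\rho^2}}\ge\pi\rho P_\rho,\qquad\int V_\rho\,d^2r=2\pi\rho .$$

Also $P_\rho*(1+r)^{-3}\le CP_\rho*P_1=CP_{\rho+1}\le2CP_\rho$. The averaged cost is at most

$$\xi\sum_jv(x_0-y_j)+2\pi n\rho\xi+C+{\sum_j}'\big[C(1+\xi)P_\rho-\xi V_\rho\big](x_0-y_j).$$

Choose $\rho$ to be a large constant times $(1+\xi)/\xi$. Every term of the last sum is then negative, which proves Eq. (14).

**Proof of Eq. (4).** Apply Eq. (14) twice to a state of $N-2$ fermions, with $x_0=x_1$ and then $x_0=x_2$. In the Coulomb case the first inserted cloud has a bounded potential at $x_2$, since $|v(x)-1/|x||\le C/L$ by scaling. In the short-range case each insertion costs at most $C(1+\xi)$. Thus, for every $x_1,x_2$,

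$$E\le H_{N-2}+\xi\sum_{j\ge3}[v(x_1-x_j)+v(x_2-x_j)]+C(1+\xi)$$

as quadratic forms on functions antisymmetric in $x_3,\dots,x_N$. On such functions it follows that

$$H_N-E\ge-\tfrac12(\nabla_1^2+\nabla_2^2)+\xi V(r_{12})-\mu(1+\xi).$$

Take the expectation in $f(r_{12})\Psi$, where $\Psi$ is a ground state. By the eigenvalue equation, the left side equals $\langle f'(r_{12})^2\rangle_\Psi$. The function $f\Psi$ is odd in the relative coordinate, so its relative angular momentum is at least 1 in magnitude. The kinetic term is therefore at least $r_{12}^{-2}$. Summing over pairs gives Eq. (4).

**Proof of Eq. (5).** Write $p=2+2\gamma$. Choose $r_0\le1/8$ so that $V\ge4\mu$ for $r\le4r_0$. If $s>2$, also require $r^2V\ge2\gamma^2$ there. For $\xi\ge1$, the bracket in Eq. (4) is at least $r^{-2}+\xi V/2$ in this range.

First take $f=1$ up to $2r_0$, falling linearly to zero at $4r_0$. This gives

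$$\langle\!\langle\mathbb 1_{r<2r_0}\rangle\!\rangle\le C\xi^{-1}\langle\!\langle\mathbb 1_{r<1/2}\rangle\!\rangle .$$

Next take $f=\max\{r,\delta\}^{-\gamma}$ up to $r_0$, falling linearly to zero at $2r_0$. Below $r_0$ we have $f'^2\le\gamma^2f^2/r^2$. This term is absorbed by $r^{-2}$ if $s=1$, where $\gamma<1$, and by $\xi V/2$ if $s>2$. A positive multiple of $f^2/r^2$ remains in both cases. Letting $\delta\to0$ gives

$$\langle\!\langle r^{-p}\mathbb 1_{r<r_0}\rangle\!\rangle\le C\langle\!\langle\mathbb 1_{r<2r_0}\rangle\!\rangle .$$

The two bounds together give Eq. (5).

**Proof of Eq. (13).** Constants may now depend on the fixed coupling $\lambda$. The quasi-2D potential $V_{a_z}$ is the average of $-\partial_z^2(r^2+z^2)^{-1/2}$ over a Gaussian $z$ of variance $a_z^2$. This gives the weight in Table 1, from which

$$0\le r^{-3}-V_{a_z}\le\min\{r^{-3},\tfrac92a_z^2r^{-5}\},\qquad V_{a_z}\ge c\max\{r,a_z\}^{-3}.$$

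Apply Eq. (4) to the quasi-2D ground state. Take $f=a_z^{-1}r^{-1/2}$ for $r<a_z$, regularized at the origin as above, and $f=r^{-3/2}$ for $a_z<r<r_1$. Let $f$ fall linearly to zero at $2r_1$. For a small $r_1$ depending only on $\lambda$, the term $f'^2$ is absorbed by $r^{-2}$ in the first region and by $\lambda V_{a_z}$ in the second. For $r\ge r_1$, both $f'^2$ and $r^{-5}$ are at most $CV_{a_z}$. Hence

$$\langle\!\langle\min\{a_z^{-2}r^{-3},r^{-5}\}\rangle\!\rangle\le C\langle\!\langle V_{a_z}\rangle\!\rangle\le C\varepsilon(0)\le C .$$

Using this state as a trial state for the strictly 2D gas gives the upper bound in Eq. (13).

For the lower bound, use the 2D ground state as a trial state for the quasi-2D gas. The difference $r^{-3}-V_{a_z}$ is at least $ca_z^2$ for $r\le2$. Unit discs around the particles with no neighbor within distance 2 are disjoint, so such particles form a fraction at most $1/(\pi n)<1/3$. The energy is therefore lowered by at least $ca_z^2$ per particle.

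### 2. Comparison of classical excess energies

This section follows the strategy of short-range crystallization proofs [14]; compare also the Coulomb rigidity estimates of Ref. [10].

Extend $X$ periodically. Call a pair closer than $2/\sqrt3$ a *bond*, and let $z_i$ be the number of bonds at particle $i$. Let $\ell(r)$ be the overlap area of two discs of radius $1/\sqrt3$ whose centers are a distance $r$ apart. Then $\ell'(r)=-\sqrt{4/3-r^2}$, $\ell(1)\approx0.0604$ and $\ell(1.1)<0.02$.

Center such a disc on every particle, and let $m(y)$ be the number of discs covering $y$. For the lattice, $m\in\{1,2\}$ almost everywhere. Hence $\Delta_\ell=\frac12\int(m-1)(m-2)\,d^2y\ge0$. Define the distortion

$$Q=\Delta_\ell+\sum_iq_i,\qquad q_i=|z_i-6|+\sum_{j\text{ bonded to }i}(r_{ij}-1)^2 .$$

Let $\|W\|=\sup_r(1+r)^{m_0}(|W|+|W'|+|W''|)$, with $m_0$ a sufficiently large fixed number. We prove, for all $X$,

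$$|\Delta_W|\le C\|W\|\,Q,\tag{15}$$

$$\Delta_{G_t}\ge c\,te^{-t}Q\quad(t\ge t_0),\tag{16}$$

$$\Delta_{G_t}\le CQ/t\quad(t\le1).\tag{17}$$

**A counting bound.** Let $P\le2Q$ be the number of pairs closer than $1/2$. For any set $\mathcal I$ of particles and $R\ge1$, at most $CR^2(|\mathcal I|+P)$ pairs of length at most $R$ involve $\mathcal I$. To see this, tile the torus by cells of diameter below $1/2$, with occupations $n_c$. Sum the inequality

$$n_cn_{c'}\le1+n_c(n_c-1)+n_{c'}(n_{c'}-1)$$

over the cells $c$ meeting $\mathcal I$ and the cells $c'$ within distance $R$ of them.

**Proof of Eq. (15).** By a dyadic decomposition, it suffices to treat $W$ supported in $r\le R$, with $R\ge10$ and unit $C^2$ norm, and to obtain a constant polynomial in $R$. The symbol $O(\cdot)$ allows such constants in this proof.

Put $e_i=\sum_{j:\,r_{ij}\le10R}q_j$, including $j=i$. Call $i$ *good* if $e_i\le cR^{-4}$, with $c$ small. The particles with no neighbor within $1/2$ have bounded density, so their $e_i$ sum to $O(Q)$. The others number at most $2P$ and are not good. Thus there are $O(Q)$ bad particles, and $\sum_{\rm good}e_i=O(Q)$. By the counting bound, the bad particles contribute $O(Q)$ to $\Delta_W$.

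Near a good particle $i$, every particle has six bonds with lengths within $\sqrt{e_i}$ of 1. No distance there is below $1-\sqrt{e_i}$, so the six angles are within $C\sqrt{e_i}$ of $60^\circ$. Any particle within $6R$ is joined to $i$ by at most $CR$ bonds: always follow the bond pointing most nearly toward $i$. It therefore lies within $CR^2\sqrt{e_i}\le1/100$ of a site of one rigid copy of $\Lambda$. Conversely, following lattice paths from $i$ shows that each site within $5R$ carries exactly one particle.

A *frame* is a good particle together with one of its bonds. It fixes an orientation-preserving labeling $x(\mathbf v)$ of the nearby particles by lattice vectors. Set

$$\Phi(\mathbf v)=\sum_{\rm frames}\big(|x(\mathbf v)-x(0)|^2-|\mathbf v|^2\big).$$

Taylor expansion gives

$$\Delta_W=\frac1{24}\sum_{\mathbf v\ne0}\frac{W'(|\mathbf v|)}{|\mathbf v|}\,\Phi(\mathbf v)+O(Q).$$

It remains to show that $\Phi(\mathbf v)=O(Q)$.

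Let $\Sigma=\sum_{\rm bonds}(r_{ij}-1)$. Expanding $\ell$ about $r=1$ gives $\Delta_\ell=\ell'(1)\Sigma+O(\sum_iq_i)$, so $\Sigma=O(Q)$. For each of the six unit vectors $\mathbf e$ of $\Lambda$, it follows that $\Phi(\mathbf e)=4\Sigma+O(Q)=O(Q)$.

Shifting the base point of a frame by a fixed lattice vector of length at most $2R$ is injective, since the path can be retraced. The result is again a frame, apart from $O(Q)$ exceptions. Such a shift therefore changes $\Phi$ by $O(Q)$. Now apply the identity

$$|A-C|^2+|B-D|^2=|A-B|^2+|B-C|^2+|C-D|^2+|D-A|^2-|A-B+C-D|^2$$

to the points $x(0),x(\mathbf v),x(\mathbf v+\mathbf e),x(\mathbf e)$. The last term is $O(e_i)$. Summing over frames gives

$$\Phi(\mathbf v+\mathbf e)+\Phi(\mathbf v-\mathbf e)-2\Phi(\mathbf v)=2\Phi(\mathbf e)+O(Q)=O(Q).$$

Start from the rhombus formed by $0$ and three consecutive unit vectors. Summing these second differences along its two directions gives $\Phi(\mathbf v)=O(Q)$ for $|\mathbf v|\le R$.

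**Proof of Eq. (16).** Use a fixed smooth cutoff between $1.1$ and $1.15$ to split $e^tG_t=\varphi_1+\varphi_2$ into an inner and an outer part. Then $\|\varphi_2\|\to0$ as $t\to\infty$. Put $\psi=\varphi_1/t-2\sqrt3\,\ell$, so that $\psi'(1)=0$ and $\psi(1)\to-2\sqrt3\,\ell(1)<0$.

For large $t$, every bond length satisfies $\psi(r)-\psi(1)\ge c(r-1)^2$:

- For $r\le1$, the inequality $e^y\ge1+y+y^2/2$ for $y\ge0$ gives the stronger bound $(t/2-C)(1-r)^2$.
- For $1\le r\le1+1/t$, we have $\psi''\ge1$.
- For larger $r$, convexity of $\ell$ gives $2\sqrt3[\ell(1)-\ell(r)]\ge1.3(r-1)$, while $1/t\le r-1$.

Let $h_i=\sum_j\psi(r_{ij})-6\psi(1)$, so that $\Delta_\psi=\frac12\sum_ih_i$. Fix a small $\alpha>0$. Suppose first that no pair among $i$ and its bonded neighbors is closer than $1-\alpha$. If $z_i\le6$, then $h_i\ge cq_i$ by the bound above.

To treat $z_i\ge7$, note that two bonds at $i$ subtend more than $51^\circ$, and more than $54^\circ$ if both have length at most $1.1$. For small $\alpha$ this follows from $2\arcsin(\sqrt3/4)>51^\circ$ and $2\arcsin(1/2.2)>54^\circ$. Since $8\cdot51>360$, we have $z_i=7$. Since $5\cdot54+2\cdot51>360$, at least two bonds are longer than $1.1$. Thus

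$$h_i\ge2\sqrt3\,[\ell(1)-2\ell(1.1)]-1/t\ge cq_i .$$

Now let $P_\alpha$ be the number of pairs closer than $1-\alpha$. Two uses of the counting bound show that the remaining particles have $\sum(z_i+q_i)\le CP_\alpha$. Each such pair contributes at least $(t/2-C)\alpha^2$, which outweighs all their negative terms for large $t$.

Hence $\Delta_\psi\ge c\sum_iq_i$. By Eq. (15),

$$e^t\Delta_{G_t}=t\,(\Delta_\psi+2\sqrt3\,\Delta_\ell)+\Delta_{\varphi_2}\ge c\,tQ .$$

**Proof of Eq. (17).** Let $n_{\mathbf k}=\sum_je^{i\mathbf k\cdot x_j}$. For Schwartz $W$, Poisson summation gives

$$\Delta_W=\frac n{2N}\sum_{\mathbf k\ne0}\hat W(k)\,\big(|n_{\mathbf k}(X)|^2-|n_{\mathbf k}(\Lambda)|^2\big),\tag{18}$$

and $n_{\mathbf k}(\Lambda)=0$ for $0<k<G$. Let $\hat\chi$ be a smooth cutoff with values in $[0,1]$, equal to 1 for $k\le1$ and to 0 for $k\ge2$.

We have $\hat G_t=(\pi/t)e^{-k^2/4t}$. The part $(1-\hat\chi)\hat G_t$ is Schwartz uniformly in $t\le1$. By Eq. (18), the part $\hat\chi\hat G_t$ contributes at most $(\pi/t)\Delta_\chi$. Applying Eq. (15) to both parts proves Eq. (17).

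### 3. The harmonic limit

Let $V^\tau=\int_\tau^{1/\tau}wG_t\,dt$, which is a Schwartz function. Eqs. (6) and (16) give

$$\Delta_V\ge\Delta_{V^\tau}\ge cQ,\tag{19}$$

uniformly for small $\tau$. By Eq. (15), the same holds after adding $\eta W$ to both potentials, provided $|\eta|\le\eta_0$. Expanding about $\Lambda$ shows that $D_{V+\eta W}$ dominates the dynamical matrix of a nearest-neighbor spring network. It is therefore at least $ck^2$ in the Brillouin zone.

We claim that the fermionic ground-state energy of $T+\xi\Delta_F$, with $F=V+\eta W$, is

$$\tfrac12N\sqrt\xi\,[I_F+o(1)].\tag{20}$$

**Upper bound.** Divide the sites into $K\times K$ blocks, treating the $O(KL)$ leftover sites individually. Let $D^{(K)}$ be the force-constant matrix restricted to one block. Choose an even, smooth, compactly supported function $\phi$ of the displacements $u$ in the block, such that its expectation of $\frac12(-\nabla^2+u\cdot D^{(K)}u)$ is arbitrarily close to $\frac12{\rm tr}\sqrt{D^{(K)}}$.

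Take the product of the functions $\phi(\xi^{1/4}u)$ over the blocks. All displacements are $O(\xi^{-1/4})$, so antisymmetrization produces terms with disjoint supports. Quadratic terms linking different blocks have zero mean. The second and third derivatives of $F$ are summable over $\Lambda$, so the Taylor remainder contributes $O(N\xi^{1/4})$.

Finally, $K^{-2}\,{\rm tr}\sqrt{D^{(K)}}\to I_F$ as $K\to\infty$. The corresponding limit holds for powers of the matrix, and it extends to the square root by polynomial approximation.

**Lower bound.** Replace $V$ by $V^\tau$, which lowers the energy. Then cut $F$ off smoothly at a large radius $R$. By Eqs. (15) and (19), this changes $\Delta_F$ by an arbitrarily small relative amount. Both steps change $I_F$ arbitrarily little. We may thus assume that $F$ is smooth, has range $R$ and satisfies $\Delta_F\ge cQ$.

We use the IMS localization formula, as in Simon's treatment of the semiclassical limit [15], to confine each particle to a convex cell of diameter $\delta=\xi^{-1/5}$. The cost is $CN\delta^{-2}=CN\xi^{2/5}$. Consider one product of cells, and let $X_0$ minimize $\Delta_F$ on its closure. If $\xi\Delta_F(X_0)\ge\frac12N\sqrt\xi\,I_F$, there is nothing to prove. Otherwise $Q(X_0)\le CN\xi^{-1/2}$.

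Keep the particles that have at most $C_0R^2$ neighbors within distance $R+1$ in $X_0$, where $C_0$ is a large constant. Freeze the others and discard their kinetic energy. Let $\mathsf M$ be the Hessian of $\Delta_F$ at $X_0$ in the kept coordinates. Bounded row sums give $\|\mathsf M\|\le C$. They also show that the Hessian anywhere in the product of cells differs from $\mathsf M$ by at most $C\delta$ in norm.

Freeze also the coordinates along eigenvectors of $\mathsf M$ with nonpositive eigenvalues. Each remaining slice is convex, and $\Delta_F$ has a nonnegative minimum on it at some point $u_*$. The first-order variation from $u_*$ into the slice is nonnegative, so

$$\Delta_F(u)\ge\tfrac12(u-u_*)\cdot\mathsf M(u-u_*)-CN\delta^3 .$$

The harmonic-oscillator bound now gives an energy of at least $\frac12\sqrt\xi\,{\rm tr}\sqrt{\mathsf M_+}-CN\xi^{2/5}$, where $\mathsf M_+$ is the positive part.

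Since $Q(X_0)/N\to0$, the construction in SM 2 applies at any fixed radius. All but a vanishing fraction of the particles have a neighborhood that tends to a rigid copy of $\Lambda$. Hence $N^{-1}{\rm tr}\,\mathsf M^j\to\int_{\mathbf k}{\rm tr}\,D_F^j$ for each $j$, uniformly over these products of cells. Polynomial approximation gives $N^{-1}{\rm tr}\sqrt{\mathsf M_+}\to I_F$. This proves Eq. (20).

**Proof of Eq. (7).** The first line is Eq. (20) at $\eta=0$. For the others we use Griffiths' concavity argument [16]. In a ground state of $T+\xi\Delta_V$, Eq. (20) gives, for $\beta>0$ and $|\eta|\le\eta_0$,

$$N^{-1}\big\langle\beta T+\xi\Delta_V+\eta\xi\Delta_W\big\rangle\ge\tfrac12\sqrt{\beta\xi}\,[I_{V+\eta W}+o(1)],$$

with equality at $\beta=1$, $\eta=0$. Subtract that equality, divide by $\sqrt\xi$ and let $\xi\to\infty$. Then take difference quotients in $\beta$ and in $\eta$ from both sides. The result is Eq. (7), because

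$$\partial_\eta I_{V+\eta W}\big|_{\eta=0}=\tfrac12\int_{\mathbf k}{\rm tr}\,\Omega_V^{-1}D_W .$$

Differentiation under the integral is justified by $\pm\eta_0D_W\le D_V$. Eqs. (19) and (20) also give

$$\langle Q\rangle\le CN\xi^{-1/2}.\tag{21}$$

### 4. The target energy and the structure factor

**Proof of Eq. (11).** Split $V_B$ into $V_B^\tau$, a tail ($t<\tau$) and a core ($t>1/\tau$). By Eq. (6), the tail and the core have nonnegative excess energies. We bound them from above in a ground state of A.

By Eqs. (17) and (21), the tail contributes at most

$$C\xi^{-1/2}\int_0^\tau w_B(t)\,\frac{dt}t$$

per particle. The integral vanishes as $\tau\to0$, by Eq. (2).

Split the core smoothly into a part supported in $r\ge r_0/2$ and a part supported in $r\le r_0$. The norm $\|\cdot\|$ of the first part vanishes as $\tau\to0$, since $V_B$ is finite at every $r>0$. By Eqs. (15) and (21), it contributes an arbitrarily small multiple of $\xi^{-1/2}$. The second part vanishes on $\Lambda$ and is at most $Cr^{-p}\mathbb 1_{r<r_0}$. As $\langle\!\langle\mathbb 1_{r<1/2}\rangle\!\rangle\le2\langle Q\rangle/N$, Eq. (5) shows that it contributes $O(\xi^{-3/2})$.

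Apply Eq. (7) with $W=V_B^\tau$. Let $\xi\to\infty$ and then $\tau\to0$. The matrices $D_{V_B^\tau}$ converge uniformly to $D_B$, and $\Omega_A^{-1}\le C/k$ is integrable. Therefore

$$\langle\!\langle V_B\rangle\!\rangle_\xi=M_B+\frac{J+o(1)}{4\sqrt\xi}.$$

Together with the second line of Eq. (7), this is Eq. (11).

**Exclusion of bounded $\xi$.** For $\xi\le\xi_0$, the kinetic energy is at most the ground-state energy of $T+\xi_0\Delta_A$, so $\varepsilon_K\le C_1$. By Eq. (20) for B, we can fix $\lambda_0$ so large that every state obeys

$$\varepsilon_K+\lambda_0\langle\Delta_{V_B}\rangle/N\ge2C_1 .$$

These reference states thus have $\langle\Delta_{V_B}\rangle/N\ge C_1/\lambda_0$. Their variational energies exceed $\lambda M_B$ by order $\lambda$, so they cannot be optimal for large $\lambda$. This completes the proof of Eq. (9).

**Proof of Eq. (8).** Let $h(k)$ be a smooth bump with values in $[0,1]$, equal to 1 near $G$ and supported in $|k-G|<1$. Use Eqs. (15), (18) and (21), first with $\hat W=h$ and then with $\hat W=(k-G)^2h$. With $S(\mathbf k)=\langle|n_{\mathbf k}|^2\rangle/N$, we obtain

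$$\frac1N\sum_{\mathbf k}hS=6+O(\xi^{-1/2}),\qquad\frac1N\sum_{\mathbf k}(k-G)^2hS=O(\xi^{-1/2}).$$

By Chebyshev's inequality, the ring $|k-G|\le C\xi^{-1/4}$ carries $\sum S\ge3N$. As $L\to\infty$, it contains $O(N\xi^{-1/4})$ wave vectors, and Eq. (8) follows.
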